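\documentclass[11pt]{article}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\overleftrightarrow{r}}
\newcommand{\RT}{\overrightarrow{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dirpath}[1]{\overrightarrow{P_{#1}}}
\newcommand{\dircomp}[1]{\overleftrightarrow{K_{#1}}}

\title{A short proof of the directed Ramsey bounds for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Buci\'c, Letzter and Sudakov proved that an oriented tree $T$ has a monochromatic copy in every $k$-edge-coloured tournament on $c_k|T|^k$ vertices and, for $k\ge2$, in every $k$-edge-coloured complete directed graph on $c_k|T|^{k-1}$ vertices. We give a short proof of both theorems, with $c_k=4^k$ and $c_k=3\cdot4^k$ respectively. They follow from a single lemma, which combines the minimax theorem with a greedy embedding.

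\medskip
\noindent The lemma also shows that a directed graph on $N$ vertices with no copy of $T$ has an independent set of more than $N/(4|T|)$ vertices. This answers a question of the same authors.
\end{abstract}

\section{Introduction}

An \emph{oriented tree} is obtained from a tree by giving each edge one direction. A set of vertices in a directed graph is \emph{independent} if it spans no edge, and the chromatic number is the least number of independent sets covering the vertices.

By the Gallai--Hasse--Roy--Vitaver theorem, chromatic number $n$ forces a copy of $\dirpath{n}$, the directed path on $n$ vertices. Burr \cite{burr} conjectured that chromatic number $2n-2$ forces every oriented tree on $n\ge 2$ vertices. His quadratic bound was improved by Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e \cite{addario}, then to $O(n^{3/2})$ by Bessy, Gon\c{c}alves and Reinald \cite{bessy}, and recently to $O(n\log n)$ by Fan, Lu and Chen \cite{fan}. For tournaments the statement is Sumner's conjecture, which K\"uhn, Mycroft and Osthus \cite{kmo} proved for large $n$. See \cite{stein} for a survey.

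These questions have a Ramsey counterpart. The \emph{oriented Ramsey number} $\RT(H,k)$ is the smallest $N$ such that a monochromatic copy of $H$ appears whenever the edges of a tournament on $N$ vertices receive $k$ colours. Chv\'atal \cite{chvatal} and Gy\'arf\'as and Lehel \cite{gl} showed that $\RT(\dirpath{n},k)=(n-1)^k+1$. Buci\'c, Letzter and Sudakov \cite[Theorem 1.1]{bls} proved that $\RT(T,k)\le c_k|T|^k$ for every oriented tree $T$. Our first aim is a short proof of this theorem.

\begin{thm}\label{thm:oriented}
Every oriented tree $T$ satisfies $\RT(T,k)\le 4^k|T|^k$ for all $k\ge1$.
\end{thm}

The proof in \cite{bls} is an induction on three parameters. It relies on El Sahili's linear bound for Sumner's conjecture \cite{elsahili}, and its constant is doubly exponential in $k$. We instead remove the colours one at a time, using the following result.

\begin{thm}\label{thm:independent}
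If a directed graph $G$ contains no copy of an oriented tree $T$, then $G$ has an independent set of more than $|G|/(4|T|)$ vertices.
\end{thm}

Whether a bound of this order holds was asked in \cite[Section 4]{bls}, where it is proposed as a step towards Burr's conjecture. The result of \cite{fan} gives it up to a factor of order $\log|T|$.

The \emph{directed Ramsey number} $\R(H,k)$ is defined in the same way as $\RT(H,k)$, except that the host is the complete directed graph $\dircomp{N}$. Here the edges $uv$ and $vu$ are both present and are coloured separately. Gy\'arf\'as and Lehel \cite{gl} and Williamson \cite{williamson} showed that $\R(\dirpath{n},2)=2n-3$ for $n\ge3$. The second main theorem of Buci\'c, Letzter and Sudakov \cite[Theorem 1.3]{bls} is that $\R(T,k)\le c_k|T|^{k-1}$ for every oriented tree, and we prove it in the following form.

\begin{thm}\label{thm:directed}
Every oriented tree $T$ satisfies $\R(T,k)\le 3\cdot4^k|T|^{k-1}$ for all $k\ge2$.
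\end{thm}

This is the harder of the two theorems, and the difficulty lies in the case of two colours, which does not follow by removing colours even if Burr's conjecture is assumed. The proof in \cite{bls} reduces that case to trees directed towards or away from a root. It then treats a path against a tree by a long case analysis, and passes through trees with few leaves. A further induction handles more colours. As far as we know, no other proof of either theorem has appeared. The argument below treats all trees alike, uses no induction on the tree, and quotes only the minimax theorem.

The idea is to grow the tree greedily through a nested sequence of vertex sets, each carrying a probability distribution. If the distribution gives substantial mass to every in- and out-neighbourhood, then getting stuck in that set means that the used vertices have substantial mass. We choose the sets so that each vertex has total mass one over the whole sequence, so a small tree cannot get stuck very often. Most of the sets must therefore lack such a distribution, and the minimax theorem turns this into a distribution that sees few edges. One of these yields an independent set, and a long sequence of them yields a tree in the other colour.

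Several ingredients have earlier sources. Lemma \ref{lem:three} and the selection of an independent set in Section \ref{sec:trees} adapt the proof by Harutyunyan, Le, Newman and Thomass\'e \cite{hlnt} that the fractional domination number is at most twice the independence number. Dominating sets were used to extend oriented trees by Naia \cite{naia} and by Fan, Lu and Chen \cite{fan}, who round fractional dominating weights at a logarithmic cost. Growing a tree through nested sets is in the spirit of the median order argument of Havet and Thomass\'e \cite{ht}. What we add is the accounting in Lemma \ref{lem:key}, which needs no rounding, and its use for two colours.

\subsection{Organisation of the paper}

Section \ref{sec:tournaments} contains the main lemma and the proofs of Theorems \ref{thm:oriented} and \ref{thm:independent}. In Section \ref{sec:complete} we prove Theorem \ref{thm:directed}, in a form that allows a different tree in each colour. Section \ref{sec:conclusion} has some closing remarks.

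Directed graphs are finite, non-empty and loopless, and may contain both $uv$ and $vu$. We write $|G|$ for the number of vertices of $G$. The set $N^+[v]$ consists of $v$ and its out-neighbours, and $N^-[v]$ consists of $v$ and its in-neighbours. All colourings are of edges, and the colours are $1,\dots,k$, or red and blue when $k=2$.

\section{Colouring tournaments}\label{sec:tournaments}

\subsection{Preliminaries}

A \emph{distribution on} a set $A$ is a non-negative function $p$ that vanishes outside $A$ and has sum $1$. The \emph{mass} of a set $U$ is $p(U)=\sum_{u\in U}p(u)$.

\begin{thm}[von Neumann \cite{neumann}]\label{thm:minimax}
Let $M$ be a real matrix whose rows and columns are indexed by a finite non-empty set $A$. Then, with $p$ and $q$ ranging over the distributions on $A$,
\[
\min_q\,\max_{v\in A}\,\sum_{u\in A}q(u)M_{uv}\;=\;\max_p\,\min_{u\in A}\,\sum_{v\in A}M_{uv}\,p(v).
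\]
\end{thm}

\begin{defn}
Fix a directed graph and a number $\eps>0$. A distribution $p$ on a vertex set $A$ is
\begin{itemize}
\item \emph{in-light} on $A$ if $p(N^-[v])<\eps$ for every $v\in A$;
\item \emph{out-light} on $A$ if $p(N^+[v])<\eps$ for every $v\in A$;
\item \emph{heavy} on $A$ if $p(N^-[v])\ge\eps/2$ and $p(N^+[v])\ge\eps/2$ for every $v\in A$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:three}
Every non-empty vertex set $A$ has a distribution that is in-light, out-light or heavy on $A$.
\end{lem}

\begin{proof}
For $u,v\in A$, let $M_{uv}=1$ if $u=v$ or $uv$ is an edge, and let $M_{uv}=0$ otherwise. Theorem \ref{thm:minimax} gives
\[
\min_q\,\max_{v\in A}\,q(N^-[v])=\max_p\,\min_{u\in A}\,p(N^+[u]).
\]
So if no distribution is in-light on $A$, then some distribution $p^+$ on $A$ has $p^+(N^+[u])\ge\eps$ for all $u\in A$. Likewise, if none is out-light, then some $p^-$ has $p^-(N^-[u])\ge\eps$ for all $u\in A$. When both exist, $(p^++p^-)/2$ is heavy on $A$.
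\end{proof}

We come to the main lemma. A \emph{chain} is a family of non-empty sets that is totally ordered by inclusion.

\begin{lem}\label{lem:key}
Let $G$ be a directed graph with no copy of an oriented tree $T$, and let $\eps>0$. There is a chain $\cC$ of vertex sets, with a weight $\lambda_A>0$ and a distribution $p_A$ on $A$ for each $A\in\cC$, such that the following hold.
\begin{enumerate}
\item[\textup{(a)}] Each $p_A$ is in-light or out-light on $A$.
\item[\textup{(b)}] $\sum_{A\in\cC}\lambda_A\,p_A(U)\le|U|$ for every $U\subseteq V(G)$.
\item[\textup{(c)}] $\sum_{A\in\cC}\lambda_A>|G|-2|T|/\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
For every non-empty $A\subseteq V(G)$, fix a distribution $p_A$ given by Lemma \ref{lem:three}. Give each vertex a budget of $1$, and repeat the following step until all budgets are zero. Let $A$ be the set of vertices with positive budget, and subtract $\lambda_Ap_A(v)$ from the budget of each vertex $v$, where $\lambda_A>0$ is the largest number that leaves all budgets non-negative. Each step exhausts at least one more vertex, so the process ends, and the sets $A$ that occur form a chain $\cC_0$. Every vertex spends exactly its budget, so
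\begin{equation}\label{eq:budget}
\sum_{A\in\cC_0}\lambda_A\,p_A(U)=|U|\qquad\text{for every }U\subseteq V(G).
\end{equation}
Taking $U=V(G)$ shows that the total weight of $\cC_0$ is $|G|$.

Now grow a copy of a subtree of $T$. Place one vertex of $T$ anywhere in the smallest member of $\cC_0$, and visit the members from smallest to largest. While visiting $A$, extend the copy by one vertex of $A$ at a time, for as long as this is possible. Let $U$ be the vertex set of the final copy. Since $G$ does not contain $T$, we have $|U|<|T|$.

Consider the moment when we leave a set $A$. The current copy lies in $A$, and some edge of $T$ has exactly one end embedded, say at $v\in A$. We cannot extend the copy along this edge within $A$, so $N^+[v]\cap A\subseteq U$ or $N^-[v]\cap A\subseteq U$. If $p_A$ is heavy on $A$, it follows that $p_A(U)\ge\eps/2$. By \eqref{eq:budget}, the members $A$ with $p_A$ heavy have total weight at most $2|U|/\eps<2|T|/\eps$. The remaining members form the required chain $\cC$.
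\end{proof}

\subsection{Trees}\label{sec:trees}

A single light distribution is enough to produce a large independent set.

\begin{proof}[Proof of Theorem \ref{thm:independent}]
Let $\alpha$ be the size of a largest independent set, and suppose that $|G|\ge4|T|\alpha$. Apply Lemma \ref{lem:key} with $\eps=1/(2\alpha)$. By (c) the chain has a member $A$. By symmetry we may assume that $p=p_A$ is in-light on $A$.

Let $B$ be a non-empty subset of the support of $p$. Counting the edges inside $B$ from each end gives
\[
\sum_{v\in B}p(v)\,p(N^+[v]\cap B)=\sum_{v\in B}p(v)\,p(N^-[v]\cap B)<\eps\,p(B).
\]
Hence some $v\in B$ has $p(N^+[v]\cap B)<\eps$. As also $p(N^-[v])<\eps$, the vertex $v$ and all its neighbours in $B$ together have mass less than $2\eps=1/\alpha$.

Start with $B$ equal to the support of $p$, and repeatedly select such a vertex and delete it and its neighbours from $B$. It takes more than $\alpha$ steps to empty $B$, and the selected vertices are independent. This is a contradiction.
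\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oriented}]
We allow a different tree $T_i$ in each colour. Suppose that a $k$-coloured tournament on $4^k|T_1|\cdots|T_k|$ vertices has no copy of $T_i$ in colour $i$, for any $i$. Let $V_0$ be its vertex set. For $i=1,\dots,k$, Theorem \ref{thm:independent} gives a set $V_i\subseteq V_{i-1}$ with $|V_i|>|V_{i-1}|/(4|T_i|)$ that spans no edge of colour $i$. Then $V_k$ has more than one vertex and spans no edge at all, which is impossible in a tournament.
\end{proof}

\section{Colouring the complete directed graph}\label{sec:complete}

Write $\R(T_1,\dots,T_k)$ for the smallest $N$ such that every $k$-colouring of $\dircomp{N}$ has a copy of $T_i$ in colour $i$ for some $i$. Theorem \ref{thm:directed} is the case $T_1=\dots=T_k$ of the following result.

\begin{thm}\label{thm:asymmetric}
For $k\ge2$ and any oriented trees $T_1,\dots,T_k$,
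\[
\R(T_1,\dots,T_k)\le 24\cdot4^{k-2}\,|T_1|\cdots|T_k|\left(\frac1{|T_1|}+\frac1{|T_2|}\right).
\]
\end{thm}

This contains the asymmetric bound of \cite[Theorem 3.1]{bls}, in which the last factor is $\sum_{i=1}^k1/|T_i|$. We first observe that a tree can be embedded in a sequence of sets with almost all edges present from each set to the next. For two colours, we use Lemma \ref{lem:key} on the red edges to build such a sequence in blue. Further colours are removed by Theorem \ref{thm:independent}.

\subsection{Preliminaries}

The vertices of an oriented tree can be partitioned into non-empty \emph{levels} $L_1,\dots,L_h$ so that every edge goes from some $L_i$ to $L_{i+1}$. To see this, fix a root, and sort the vertices by the number of forward edges minus the number of backward edges on the path from the root.

\begin{lem}\label{lem:levels}
Let $T$ be an oriented tree with levels $L_1,\dots,L_h$, and let $X_1,\dots,X_h$ be disjoint vertex sets in a directed graph, with $|X_i|=3|L_i|$. Suppose that, for each $i<h$, every vertex of $X_i$ sends edges to at least $\frac89|X_{i+1}|$ vertices of $X_{i+1}$. Then the graph contains $T$.
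\end{lem}

\begin{proof}
Let $Y_1=X_1$, and for $i<h$ let $Y_{i+1}$ be the set of vertices in $X_{i+1}$ with at least $\frac23|X_i|$ in-neighbours in $X_i$. At most a ninth of the possible edges from $X_i$ to $X_{i+1}$ are missing, so each $Y_j$ omits at most a third of $X_j$. Thus every vertex of $Y_i$ has at least $(\frac89-\frac13)|X_{i+1}|\ge|L_{i+1}|$ out-neighbours in $Y_{i+1}$, and every vertex of $Y_{i+1}$ has at least $(\frac23-\frac13)|X_i|=|L_i|$ in-neighbours in $Y_i$.

We can now embed $T$ greedily, starting at any vertex and adding one leaf at a time, with each $L_j$ going into $Y_j$. When a vertex of $L_j$ is to be added, it has at least $|L_j|$ candidates, and fewer than $|L_j|$ of them are in use.
\end{proof}

\subsection{Tree vs.\ tree}

\begin{thm}\label{thm:two}
Any two oriented trees $S$ and $T$ satisfy $\R(S,T)\le24(|S|+|T|)$.
\end{thm}

\begin{proof}
Let $N=24(|S|+|T|)$, and take a $2$-colouring of $\dircomp{N}$ with no red $S$. Apply Lemma \ref{lem:key} to the graph of red edges and the tree $S$, with $\eps=1/12$. The resulting chain has total weight more than $24|T|$. Reversing every edge of the host and of both trees interchanges in-light and out-light, so we may assume that the members with $p_A$ in-light have total weight more than $12|T|$. Let $\cC$ consist of these members only. Below, $N^-[x]$ refers to the red graph.

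Let $L_1,\dots,L_h$ be the levels of $T$, and put $X_{h+1}=\emptyset$. We try to fill disjoint sets $X_h,X_{h-1},\dots,X_1$ in this order, one vertex at a time, moving on from $X_i$ as soon as it has $3|L_i|$ vertices. While $X_i$ is being filled, call a vertex \emph{eligible} if it is unused and sends at most $|X_{i+1}|/9$ red edges to $X_{i+1}$. Visit the members of $\cC$ from smallest to largest, and while visiting $A$, keep adding eligible vertices of $A$ until there are none. If $X_1$ is ever completed, then Lemma \ref{lem:levels} gives a blue copy of $T$. Suppose it is not, and let $U$ be the set of all vertices used, so that $|U|<3|T|$.

Consider the moment when we leave a set $A\in\cC$. Say we are filling $X_i$, and write $X=X_{i+1}$, so that $X\subseteq A$. Let $W$ be the set of vertices of $A$ that send more than $|X|/9$ red edges to $X$. No vertex of $A$ is eligible, so $A\setminus W\subseteq U$. If $X$ is empty then so is $W$. Otherwise, since $p_A$ is in-light on $A$,
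\[
\frac{|X|}{9}\,p_A(W)\le\sum_{x\in X}p_A(N^-[x])<\frac{|X|}{12}.
\]
In both cases $p_A(W)<3/4$, and hence $p_A(U)>1/4$. Part (b) of Lemma \ref{lem:key} now gives
\[
|U|\ge\sum_{A\in\cC}\lambda_A\,p_A(U)>\frac14\cdot12|T|=3|T|,
\]
a contradiction.
\end{proof}

\subsection{More colours}

\begin{proof}[Proof of Theorem \ref{thm:asymmetric}]
The claimed bound equals $N=24(|T_1|+|T_2|)\prod_{i=3}^k(4|T_i|)$. Take a $k$-colouring of $\dircomp{N}$ with no copy of $T_i$ in colour $i$ for any $i\ge3$. Applying Theorem \ref{thm:independent} to the colours $3,\dots,k$ in turn, we obtain a set of at least $24(|T_1|+|T_2|)$ vertices that spans only edges of colours $1$ and $2$. By Theorem \ref{thm:two}, it contains $T_1$ in colour $1$ or $T_2$ in colour $2$.
\end{proof}

\subsection{Lower bound}

Theorem \ref{thm:asymmetric} is strongest when $T_1$ and $T_2$ are the two largest trees. A variant of the grid colouring in \cite{bls} shows that it is then tight for directed paths of any lengths, up to a factor depending only on $k$.

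\begin{prop}
Let $k\ge2$ and $n_1\ge\dots\ge n_k\ge2$, and put $a_i=\lceil(n_i-1)/k\rceil$. Then
\[
\R(\dirpath{n_1},\dots,\dirpath{n_k})>(n_1-1)\,a_3\cdots a_k.
\]
\end{prop}

\begin{proof}
Take as vertices the integer vectors $(x_1,x_3,\dots,x_k)$ with $1\le x_1\le n_1-1$ and $1\le x_i\le a_i$ for $i\ge3$. If $x_i>y_i$ for some $i\ge3$, colour the edge $xy$ with the least such $i$. If $x_i=y_i$ for all $i\ge3$, give it colour $1$. Give all other edges colour $2$.

A directed path of colour $1$ has at most $n_1-1$ vertices, and one of colour $i\ge3$ has at most $a_i<n_i$ vertices. The sum $x_3+\dots+x_k$ increases along each edge of colour $2$, so a directed path of that colour has at most $\sum_{i\ge3}(a_i-1)<n_2-1$ edges.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

The constant $4$ in Theorem \ref{thm:independent} cannot be replaced by anything below $2$. Indeed, a disjoint union of regular tournaments of order $2n-3$ has no out-directed star on $n$ vertices. Burr's conjecture would imply that $2$ is the correct value. We have not tried to optimise the constant in Theorem \ref{thm:two}.

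The proof of Lemma \ref{lem:key} also shows that a directed graph $G$ with no copy of $T$ has fractional chromatic number less than $4|T|$. We may assume that $G$ has no pair of opposite edges, by deleting one edge from each such pair. By \cite[Lemma 2.3]{hlnt}, every non-empty vertex set $A$ then has a random independent subset that meets $N^-[v]$ with probability at least $1/2$, for each $v\in A$. Mixing it equally with its analogue for the reversed graph gives a random independent set $I_A\subseteq A$ that meets each of $N^-[v]$ and $N^+[v]$ with probability at least $1/4$. Run the budget process with $p_A(u)=\mathbb{P}(u\in I_A)$, noting that it does not require $p_A$ to have sum $1$. Equation \eqref{eq:budget} now describes a fractional colouring of total weight $\sum\lambda_A$. The greedy embedding gives $p_A(U)\ge1/4$ for every $A$ in the chain, so $\sum\lambda_A\le4|U|<4|T|$. We do not know how to round this colouring with only a constant loss, which would give a linear bound in Burr's conjecture.

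Finally, for oriented paths, \cite[Theorem 1.2]{bls} gives a finer bound on the oriented Ramsey number in terms of the longest directed subpath. That result already has a short proof and we have not revisited it. Its authors ask whether it extends to all trees. Our argument uses only the order of the tree, and does not answer this question.

\end{document}
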